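# Phase Diagram of Maximum a Posteriori Estimation for Multi-channel Hidden Markov Models with Any Number of States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the first-order transitions of maximum a posteriori (MAP) estimation for a symmetric Markov chain on $K$ states observed through $L$ symmetric channels. For $K=2$ and identical channels, the transitions are known to be isolated and to depend on the parity of $L$. We prove that both features fail for $K\ge3$. For every $K\ge3$ and every number of identical channels, the transitions occur exactly at the coupling-to-field ratios $\frac12,\frac23,\frac34,\dots$ and at all rational ratios that are at least $1$. For $K=2$ and arbitrary noise levels, the transitions are generated by a multidimensional Euclidean algorithm. They are isolated for commensurate fields, and otherwise become dense beyond a finite threshold. For all $K$, $L$ and noise levels, we give the exact condition for exponentially many MAP solutions.

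## 1 Introduction

A hidden Markov model (HMM) describes a Markov chain that is seen only through noise [1]. A standard way to reconstruct the chain is MAP estimation, which returns a most probable state sequence given the data. We ask how many such sequences there are, and at which noise levels their statistics change abruptly.

Allahverdyan and Galstyan [2] studied these questions for a binary symmetric HMM with one channel. They used an Ising chain with coupling $J$ and random field of strength $h$, and found first-order transitions at $h=2J/m$, $m=1,2,\dots$. Halder and Adhikary [3] extended the analysis to $L$ identical channels. They found transitions at $h=2J/m$ for odd $L$ and at $h=J/m$ for even $L$, with exponentially many solutions at every noise level in the even case. For two unequal channels they found the boundary of the zero-entropy region. They located the transitions only for integer ratios of the two fields, expecting other ratios to add nothing new. They left non-binary chains open and anticipated similar behavior there.

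Our main result is the complete phase diagram for identical channels and any number $K$ of states. For $K\ge3$ the transitions are exactly
$$
\frac Jh\in\Big\{\frac12,\frac23,\frac34,\dots\Big\}\cup\big(\mathbb Q\cap[1,\infty)\big),
$$
whatever the values of $K$ and $L$. The parity law disappears. Once a channel errs at least as often as the source switches, the order parameters jump on a dense set of noise levels.

We also treat unequal channels. For a binary source we characterize the transitions at all noise levels, and show that an irrational ratio of fields always produces dense transitions. For every $K$ we give the transitions explicitly when all channels are at least as noisy as the source, and we decide in all cases whether the entropy is positive.

Isolated transitions are classical for Ising chains with fields $\pm h$ or $0,\pm h$ [4–6], whose ground states have a random-walk description [5,7]. The devil's staircase of Bruinsma and Aeppli [8] is a different object, namely the distribution of local magnetizations at positive temperature. The closest work on the random-field Potts chain is by Paul, Alava and Rieger [9]. It is mainly numerical and finds Ising-like scaling. It also notes that a third state can be inserted at an existing domain wall for the price of one extra wall, a local effect that our construction iterates.

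Two of our tools come from elsewhere. The factorization of MAP sequences at long unambiguous stretches of data is the barrier method of Lember and Koloydenko [10], applied to error rates in [11]. The two lemmas in the Appendix are real-variable versions of the Fine–Wilf theorem [12] and of the reduction used to extend it to several periods [13,14]. The same subtractive algorithm governs the connectedness of discrete planes [15]. We prove all of these in the form needed.

Section 2 recalls MAP estimation, and Section 3 defines the model and its order parameters. Section 4 reduces the thermodynamics to ties in finite chains, which are characterized in Section 5. Section 6 gives the phase diagrams, and Section 7 concludes.

## 2 MAP Estimation

Let $\mathbf s=(s_1,\dots,s_N)$ be the hidden sequence and $\mathbf y=(y_1,\dots,y_N)$ the data. Each *letter* $y_k=(y_k^1,\dots,y_k^L)$ collects the readings of the $L$ channels. A *MAP sequence* is an exact maximizer $\mathbf x$ of $p(\mathbf y|\mathbf x)p(\mathbf x)$. If there are $\mathcal N(\mathbf y)$ of them, the entropy is
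$$
\theta=\lim_{N\to\infty}N^{-1}\log\mathcal N(\mathbf y).
$$
Thus $\theta>0$ means that typical data have exponentially many MAP sequences.

## 3 Symmetric Hidden Markov Processes

### 3.1 Definition

The hidden chain is stationary on $\{1,\dots,K\}$, with $K\ge2$. It keeps its state with probability $1-q$ and moves to each other state with probability $q/(K-1)$. Channel $i$ reports the true state with probability $1-\epsilon_i$ and each other state with probability $\epsilon_i/(K-1)$. All readings are independent given $\mathbf s$. We assume $0<q,\epsilon_i<1-1/K$.

### 3.2 Mapping to the Potts model

Put
$$
J=\log\frac{(K-1)(1-q)}{q},\qquad h_i=\log\frac{(K-1)(1-\epsilon_i)}{\epsilon_i}=\alpha_ih,\qquad r=\frac Jh .
$$
We fix $q$ and the weights $\alpha_i>0$, and vary $r\in(0,\infty)$, which increases with the noise. Identical channels have all $\alpha_i=1$. For $K=2$, our $J$ and $h_i$ are twice those of [2,3], so their ratios are unchanged.

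A *wall* is a bond with $x_k\ne x_{k+1}$, and $w(\mathbf x)$ denotes the number of walls. Up to a constant, the log-posterior is $h$ times the *score*
$$
S(\mathbf x)=\sum_k u_k(x_k)-r\,w(\mathbf x),\qquad u_k(a)=\sum_i\alpha_i\mathbf 1[y_k^i=a]. \tag{1}
$$
We call $u_k(a)$ the *reward* of state $a$. MAP sequences are the ground states of the random-field Potts chain with energy $-hS$.

Write $\alpha_{\rm tot}=\sum_i\alpha_i$ and $\alpha_{\max}=\max_i\alpha_i$. The condition $r\ge\alpha_{\max}$ is equivalent to $\epsilon_i\ge q$ for all $i$.

A *signed sum* is a number $\sum_i\pm\alpha_i$. Let $\delta$ be the smallest absolute value of a signed sum. Choosing each sign against the running total shows that $\delta\le\alpha_{\max}$. In the same way, for each $i$ we can fix a number
$$
t_i=\sum_{j\ne i}\pm\alpha_j\in[0,\alpha_{\max}], \tag{2}
$$
with $t_1=0$ if $L=1$.

### 3.3 Statistical physics of MAP estimation

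Averaging uniformly over the MAP sequences, define the wall density, the overlap with the data and the error rate:
$$
\rho=\lim\frac{\langle w\rangle}N,\qquad v=\lim\frac1N\sum_k\langle u_k(x_k)\rangle,\qquad P_{\rm err}=\lim\frac1N\sum_k\langle\mathbf 1[x_k\ne s_k]\rangle .
$$
For $K=2$, the neighbor correlation used in [2,3] is $c=1-2\rho$. We call $r$ a *transition point* if $\rho$ is discontinuous there, and write $\mathcal T$ for the set of transition points.

## 4 Solution of the Model

Fix a compact interval $I$ of values of $r$, and an integer $R$ with $R\alpha_{\rm tot}>2\max I$. Let $a^R$ denote $R$ consecutive letters in which all channels report $a$.

**Lemma 1.** *For $r\in I$, every MAP sequence equals $a$ throughout every occurrence of $a^R$.*

*Proof.* Overwrite the sequence by $a$ on these sites. If it never took the value $a$ there, the reward rises by $R\alpha_{\rm tot}>2r$, and at most two walls are created. If it took the value $a$ on some but not all of the sites, the reward rises and the number of walls does not. Indeed, a wall created at either end replaces one removed between that end and a site already equal to $a$. ∎

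A *pinned problem* consists of a word $y_1\dots y_n$, $n\ge0$, and fixed states $x_0,x_{n+1}$. It asks for the maximum of (1), with walls counted on all $n+1$ bonds.

Call $k$ a *cut* if an occurrence of $1^R$ ends at $k$. Call the word strictly between two consecutive cuts a *block*. By Lemma 1, a MAP sequence is obtained by independently choosing an optimal sequence for each block, pinned to $1$ at both ends, and for the two end pieces.

Let $\pi_r(\omega)$ be the probability that $0$ is a cut and that the following block is $\omega$. It depends on finitely many letters, so it is continuous in $r$. Given the hidden sequence, each letter has probability at least $\kappa=\min_{r\in I}\prod_i\frac{\epsilon_i}{K-1}>0$. Hence
$$
\sum_{|\omega|\ge n}\pi_r(\omega)\le(1-\kappa^R)^{\lfloor n/R\rfloor}. \tag{3}
$$

Let $Z_\omega(r)$ be the number of optimal sequences of $\omega$, and $\bar w_\omega(r)$ their mean number of walls. The process $(s_k,y_k)$ is an irreducible finite Markov chain, and the end pieces have length $o(N)$. The ergodic theorem therefore gives, almost surely,
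$$
\theta(r)=\sum_\omega\pi_r(\omega)\log Z_\omega(r),\qquad \rho(r)=\sum_\omega\pi_r(\omega)\,\bar w_\omega(r). \tag{4}
$$
The same argument gives series for $v$ and $P_{\rm err}$. In these, each block is counted together with its closing cut, and for $P_{\rm err}$ one also sums over the hidden states on these sites. Each block contributes $O(|\omega|+1)$, so by (3) all four series converge exponentially and uniformly on $I$.

Let $\Delta_\omega(r)$ be the difference between the largest and smallest numbers of walls among the optimal sequences of $\omega$, and put
$$
j(r)=\sum_\omega\pi_r(\omega)\Delta_\omega(r).
$$

**Proposition 1.**

1. *$\theta(r)>0$ if and only if some pinned problem has two optimal sequences.*
2. *$r\in\mathcal T$ if and only if some pinned problem has two optimal sequences with different numbers of walls.*
3. *At $r\notin\mathcal T$, the functions $\rho,v,\theta,P_{\rm err}$ are continuous. At $r\in\mathcal T$,*
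$$
\rho(r-)-\rho(r+)=j(r)>0,\qquad v(r-)-v(r+)=r\,j(r),\qquad \theta(r)>\theta(r\pm).
$$

*Proof.* A block has finitely many sequences, each with a score linear in $r$ of slope $-w$. Just above $r$, the optimal sequences are those optimal at $r$ that have the fewest walls. Just below $r$, they are those with the most walls. The rewards of the two groups differ by $r\Delta_\omega(r)$. If $\Delta_\omega(r)>0$, both groups are proper subsets of the optimal set at $r$. If $\Delta_\omega(r)=0$, the optimal set is constant near $r$.

Uniform convergence lets us take one-sided limits term by term. This proves part 3 and shows that $r\in\mathcal T$ exactly when $j(r)>0$. Since blocks are pinned problems, it also gives the "only if" direction of part 2. That of part 1 follows from (4).

Conversely, take a pinned problem with word $\eta$ and end states $a,b$, and consider the data
$$
1^R\,a^R\,\eta\,b^R\,1^R. \tag{5}
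$$
By Lemma 1, its MAP sequences are fixed on the four runs, and on $\eta$ they range over the optimal sequences of the pinned problem. They also factorize over the blocks of (5). So if they are not unique, some block has $Z_\omega\ge2$, and if their numbers of walls differ, some block has $\Delta_\omega\ge1$. Every block of (5) has $\pi_r(\omega)\ge\kappa^{|\eta|+4R}>0$. ∎

If the law of the data is frozen and only the $r$ in (1) is varied, each $\bar w_\omega$ is a non-increasing step function. The change of $\rho$ across an interval is then the sum of its jumps. Where $\mathcal T$ is dense, $\rho$ is in this sense a complete staircase.

## 5 Characterization of the Competing Sequences

Let $A$ and $B$ be optimal for the same pinned problem. Read the terms of the score from left to right, alternating between bonds and sites. Let $z$ be the running score of $A$ minus that of $B$.

A site changes $z$ by $u_k(A_k)-u_k(B_k)$, which we call a *letter step*. A bond changes it by $+r$ if only $B$ has a wall there, and by $-r$ if only $A$ does. We call these *wall steps*. The *net number* of wall steps, counted with sign, is $w(B)-w(A)$.

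**Lemma 2.** *The walk $z$ starts and ends at $0$ and stays in $[-r,r]$.*

*Proof.* It ends at $0$ because the two scores are equal. Let $z_k$ be its value after site $k$, with $z_0=0$. The spliced sequence $A_0\dots A_kB_{k+1}\dots B_{n+1}$ cannot beat $B$, so
$$
z_k+r\mathbf 1[B_k\ne B_{k+1}]\le r\mathbf 1[A_k\ne B_{k+1}],\qquad 0\le k\le n. \tag{6}
$$
This bounds both $z_k$ and the value after the next bond by $r$. Exchanging $A$ and $B$ gives the lower bound. ∎

### 5.1 Scenario I: two states

Let $D$ be the set of positive signed sums. Call $W\ge0$ *$D$-reachable* if a finite walk with steps in $\pm D$ leads from $0$ to $W$ without leaving $[0,W]$.

**Proposition 2.** *For $K=2$, $r\in\mathcal T$ if and only if $2r$ is $D$-reachable.*

*Proof.* Let $A,B$ be optimal with $w(A)\ne w(B)$. By (6) and its mirror image, $z_k=0$ wherever $A_k=B_k$.

Consider a maximal interval on which $A$ and $B$ disagree. A wall at an interior bond $(k,k+1)$ would belong to both sequences, with $A_k=B_{k+1}$ and $B_k=A_{k+1}$. Then (6) and its mirror image would give $z_k\le-r$ and $z_k\ge r$. So there are no interior walls.

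At each of the two boundary bonds, exactly one sequence has a wall. Since $w(A)\ne w(B)$, there is an interval on which both walls belong to the same sequence, say $B$. Across this interval, $z$ moves from $r$ to $-r$ inside $[-r,r]$ by signed sums. Hence $2r$ is $D$-reachable.

Conversely, take such a walk $\zeta_0=r,\dots,\zeta_n=-r$. Choose letters with $u_k(1)-u_k(2)=\zeta_k-\zeta_{k-1}$, and pin both ends to $1$. Relative to the constant sequence $1$, a maximal run of $2$'s on the sites $k,\dots,l$ gains $\zeta_{k-1}-\zeta_l-2r\le0$. So the constant sequence is optimal. The single run on $1,\dots,n$ ties with it and has two more walls. Proposition 1 applies. ∎

### 5.2 Scenario II: three or more states

With a third state, one sequence can change state without meeting the other, so wall steps can occur anywhere along the walk. The difficulty is to realize a prescribed walk while preventing all other sequences from scoring higher.

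Call $d$ *admissible* if some letter and some states $a\ne b$ satisfy
$$
u(a)-u(b)=d,\qquad u(s)\le\max\{u(a),u(b),r\}\quad\text{for all }s\ne a,b. \tag{7}
$$
By relabeling the states, both $d$ and $-d$ are then available for every pair $a,b$.

**Proposition 3.** *Let $K\ge3$. Consider a closed walk $0,r,\dots,-r,0$ in $[-r,r]$, made of wall steps and admissible letter steps, whose first and last steps are wall steps. Suppose that its net number of wall steps is nonzero, and that every position $z$ other than the two ends satisfies*
$$
\delta\le r+|z|. \tag{8}
$$
*Then $r\in\mathcal T$. The tie is realized by a word with at most $1+2\lceil2r/\alpha_{\rm tot}\rceil$ letters per step.*

*Proof.* We build the word from left to right, with $x_0=1$. For the current word, let $V(s)$ be the optimal score when the right end is pinned to $s$. Appending a letter with rewards $u$ gives the Viterbi recursion
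$$
U(s)=V(s)+u(s),\qquad V^{\rm new}(s)=\max\{U(s),\ \max_{s'}U(s')-r\}. \tag{9}
$$
In particular, any two values of $V$ differ by at most $r$.

We maintain two sequences $A,B$ that end in distinct states $a,b$ and attain $V(a),V(b)$. Their *position* is $z=V(a)-V(b)$. Suppose a letter is appended and both sequences stay in their states. By (9), they remain optimal provided that
$$
U(s)\le\min\{U(a),U(b)\}+r\quad\text{for all }s. \tag{10}
$$
Put $M=\max\{V(a),V(b)\}$. We call the position *clean* if $V(s)=M-r$ for all $s\ne a,b$, and neither sequence has a wall on its last bond. Three operations are needed.

*Cleaning.* Suppose (8) holds. Take a letter that divides all the channels between $a$ and $b$, with rewards differing by $\delta$ in favor of the state that is behind (either one if $z=0$). Follow it by the same letter with $a$ and $b$ exchanged.

By (8), the position stays in $[-r,r]$, and after the two letters it returns to $z$. The other states receive no reward, so for them
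$$
U(s)=V(s)\le\min\{V(a),V(b)\}+r\le\min\{U(a),U(b)\}+r .
$$
Thus (10) holds for both letters, and the pair raises $V(a)$ and $V(b)$ by $\alpha_{\rm tot}$.

Let $O=\max_{s\ne a,b}V(s)$. By (9), each of these letters gives $O^{\rm new}=\max\{O,M^{\rm new}-r\}$. Initially $O\le M+r$, and $M$ never decreases. After $\lceil2r/\alpha_{\rm tot}\rceil$ pairs we therefore have $O=M-r$. No value of $V$ is below $M-r$, so the position is now clean.

*Letter step.* From a clean position, append a letter satisfying (7), with $z+d\in[-r,r]$. For $s\ne a,b$, cleanliness gives $V(s)\le\min\{V(a),V(b)\}$. If $u(s)\le r$, then (10) follows at once. Otherwise $U(s)\le\max\{U(a),U(b)\}$, and (10) follows from $|z+d|\le r$. The new position is $z+d$.

*Wall step.* A step $+r$ inside $[-r,r]$ starts from $z\le0$, so $M=V(b)$. Choose a third state $b'$ and change the last entry of $B$ from $b$ to $b'$. This adds exactly one wall. The new score is $V(b)-r$, which equals $V(b')$ because the position was clean. So the new $B$ is optimal, and the new position is $z+r$. The step $-r$ is obtained in the same way by moving $A$.

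Start from the empty word with $A=(1,1)$ and $B=(1,2)$, at position $r$. Follow the given walk, cleaning before each further step. For the last step, from $-r$ to $0$, change the last entry of $B$ to $a$. Its score becomes $V(b)-r=V(a)$.

Both sequences are now optimal for the problem pinned to $1$ and $a$. Moreover, $w(B)-w(A)$ is the net number of wall steps, which is nonzero. Proposition 1 completes the proof. ∎

## 6 Results

### 6.1 Number of solutions

Let $g$ be the minimum, over all letters, of the largest of the $K$ rewards minus the second largest, counting multiplicity. For $K=2$ we have $g=\delta$.

**Theorem 1.** *For all $K$, $L$ and weights, $\theta(r)>0$ if and only if $2r\ge g$. If $2r<g$, the MAP sequence is unique for all data and equals the site-by-site maximum likelihood estimate.*

*Proof.* Let $2r<g$. At any site where a sequence does not take the state of largest reward, switching to that state gains at least $g$ and costs at most $2r$. This gives uniqueness.

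Let $2r\ge g$. Take a letter with gap $g$ in which state $2$ is best and state $1$ is second. Follow it by the same letter with $1$ and $2$ exchanged, and pin $x_0=1$, $x_3=2$. Measure the loss of a sequence from the sum of the two largest rewards.

The sequences $1112$ and $1222$ both lose $r+g$. Every sequence has at least one wall, so these two are optimal if $g=0$. If $g>0$, every sequence either gives up a reward of at least $g$, or equals $1212$ and loses $3r\ge r+g$. So the two are again optimal, and Proposition 1 gives $\theta>0$. ∎

For two channels with $h_1\le h_2$, the boundary is $h_2=h_1+2J$. This was found in [3] for $K=2$, and it holds for every $K$.

### 6.2 Binary source with different noise intensities

Starting from $D_0=D$, run the fully subtractive algorithm
$$
d_n=\min D_n,\qquad D_{n+1}=\{d_n\}\cup\{e-d_n:\ e\in D_n,\ e>d_n\}.
$$
Put $W_n=d_0+\dots+d_{n-1}$ and $W_\infty=\lim W_n$.

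**Theorem 2.** *Let $K=2$, with arbitrary $L$ and weights.*

1. *The transition points with $2r<W_\infty$ are exactly $W_1/2,W_2/2,\dots$.*
2. *If all the ratios $\alpha_i/\alpha_j$ are rational, then $W_\infty=\infty$. Otherwise $W_\infty\le2\alpha_{\max}$, and $\mathcal T$ is dense in $[W_\infty/2,\infty)$.*
3. *For $2r>W_\infty$, $r\in\mathcal T$ if and only if, for every $n$, the number $2r-W_n$ is an integer combination of the elements of $D_n$ that do not exceed it.*
4. *For $r\ge\alpha_{\max}$, $r\in\mathcal T$ if and only if $2r=\sum_im_i\alpha_i$ with integers $m_i$ that all have the same parity.*

*Proof.* Put $W=2r$. Iterating Lemma 3 of the Appendix shows that $W$ is $D$-reachable exactly when either $W\in\{W_1,\dots,W_{n-1}\}$, or $W\ge W_n$ and $W-W_n$ is $D_n$-reachable. With Proposition 2, this proves part 1.

*Part 4.* The numbers $\sum_im_i\alpha_i$ with all $m_i$ of the same parity form a group $\Lambda$. It is generated by the $2\alpha_i$ together with any one signed sum, and it is the group generated by $D$. So the condition is necessary.

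For sufficiency we apply Lemma 4 of the Appendix. We need $b\in D$ and a nonempty $E\subset D\cup\{0\}$ that together generate $\Lambda$, with $b+e\le2\alpha_{\max}$ for all $e\in E$.

If $\delta>0$, take $b=\delta$, and let $E$ consist of the numbers $t_i+\alpha_i$ and $|t_i-\alpha_i|$ from (2). They generate $\Lambda$. Since $\delta\le|t_i-\alpha_i|$, both satisfy $b+e\le2\max\{t_i,\alpha_i\}\le2\alpha_{\max}$.

If $\delta=0$, split the channels into two sets $P,Q$ of equal weight. Flipping one sign in the vanishing signed sum shows that $2\alpha_i\in D$. Flipping two shows that $2|\alpha_i-\alpha_j|\in D\cup\{0\}$ for $i\in P$, $j\in Q$. Let $E$ consist of the latter numbers, and take $b=2\min_i\alpha_i$. Then $b+e\le2\alpha_{\max}$. Together they generate every $2\alpha_i$, and hence $\Lambda$.

*Part 2.* Every $D_n$ generates $\Lambda$. If all the ratios are rational, $\Lambda$ is discrete, so the $d_n$ are bounded below and $W_\infty=\infty$.

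Otherwise $\Lambda$ is dense. By part 4, $\mathcal T$ is then dense in $[\alpha_{\max},\infty)$, and part 1 forces $W_\infty\le2\alpha_{\max}$. In particular $d_n\to0$. The points $W_n+kd_n$, with $n,k\ge0$, are all reachable, and they are dense in $[W_\infty,\infty)$.

*Part 3.* The condition is necessary because a walk in $[0,W-W_n]$ can use only steps that fit in this interval.

For sufficiency, choose $n_0$ with $2d_{n_0}\le W-W_\infty$, and follow each element of $D_{n_0}$ through the algorithm. If it ever becomes the minimum, its later values $e$ are at most $d_{n_0}$, so $e+d_n\le W-W_n$. If it never does, it decreases by $d_n$ at every step, so $W-W_n-e$ is constant. There are three cases for this constant.

- If it is negative, the element never fits.
- If it is zero, $W-W_n$ is reached in one step, and we are done.
- If it is positive, then $e+d_n\le W-W_n$ for large $n$.

Apart from the second case, for large $n$ Lemma 4 applies with $b=d_n$ and with $E$ the set of all elements that fit. So $W-W_n$ is $D_n$-reachable. ∎

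For two channels with $\alpha_1<\alpha_2$, this is Euclid's algorithm applied to $\alpha_2-\alpha_1$ and $\alpha_2+\alpha_1$. The weights $(1,4)$ give $2r=3,5,6,7,\dots$, and $(1,6)$ give $2r=5,7,9,10,\dots$. These are the places where the number of recurrent states changes in Table 2 of [3].

If $\alpha_2/\alpha_1$ is irrational, the sum of the two entries drops by $d_n$ at each step. Each entry is the minimum infinitely often, so both tend to zero. Hence $W_\infty=2\alpha_2$, and parts 1 and 4 list all transitions. They accumulate at $J=h_2$, that is, at $\epsilon_2=q$, and are dense beyond it.

For example, $h_2/h_1=2+\sqrt5$ gives $d_n=d_0\phi^{-n}$, where $\phi$ is the golden ratio. The isolated transitions are then at $J=h_2(1-\phi^{-n})$, $n\ge1$.

### 6.3 Three or more states with different noise intensities

**Theorem 3.** *Let $K\ge3$ and $r\ge\alpha_{\max}$. Then $r\in\mathcal T$ if and only if $r$ is a rational linear combination of $\alpha_1,\dots,\alpha_L$.*

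*Proof.* Equating the scores of two sequences with different numbers of walls expresses $r$ as such a combination.

Conversely, let $pr=\sum_im_i\alpha_i$ with integers $m_i$ and $p\ge1$. Divide the channels other than $i$ between two states $a$ and $b$ as in (2). Giving channel $i$ to a third state shows that $t_i$ is admissible, since $\alpha_i\le r$. Giving it to $b$ shows that $t_i-\alpha_i$ is admissible. Both numbers lie in $[-r,r]$, and their difference is $\alpha_i$. Therefore
$$
-pr=e_1+\dots+e_\ell,\qquad \ell=2\sum_i|m_i|,
$$
where each $e_k$ is admissible and $|e_k|\le r$.

Begin with the wall step from $0$ to $r$, and then take the letter steps $e_k$ in order. If $z+e_k$ would leave $[-r,r]$, then $z$ and $e_k$ have the same sign. In that case, first take a wall step of the opposite sign, after which $e_k$ fits.

After the last letter step, $z$ is a multiple of $r$. Use wall steps to go to $-r$ and then to $0$. The letter steps sum to $-pr$ and the walk is closed, so the net number of wall steps is $p\neq0$. Condition (8) holds everywhere, because $\delta\le\alpha_{\max}\le r$. Proposition 3 applies. ∎

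### 6.4 $L$ channels with identical noise

**Theorem 4.** *For identical channels, the phase diagram in $r=J/h$ is as follows.*

| States | Channels | Transition points $\mathcal T$ | $\theta>0$ exactly for |
|---|---|---|---|
| $K=2$ | $L$ odd | $\frac12,1,\frac32,2,\dots$ | $r\ge\frac12$ |
| $K=2$ | $L$ even | $1,2,3,\dots$ | all $r$ |
| $K\ge3$ | $L=1$ | $\frac12,\frac23,\frac34,\dots$ and all rational $r\ge1$ | $r\ge\frac12$ |
| $K\ge3$ | $L\ge2$ | $\frac12,\frac23,\frac34,\dots$ and all rational $r\ge1$ | all $r$ |

*For $K\ge3$ and any compact interval $I\subset[1,\infty)$, there are constants $C_1,C_2,C_3>0$, depending only on $I,K,L,q$, such that the jump of $\rho$ at $r=m/p\in I$, in lowest terms, satisfies*
$$
e^{-C_1p}\le j(m/p)\le C_2e^{-C_3p}. \tag{11}
$$

*Proof.* The first two rows are the results of [2,3]. They follow from Theorems 1 and 2, since $W_n=n$ and $g=1$ for odd $L$, while $W_n=2n$ and $g=0$ for even $L$.

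Let $K\ge3$. For $L=1$ we have $g=1$. For $L\ge2$ we have $g=0$: give $\lfloor L/2\rfloor$ channels to each of two states, and any remaining channel to a third. Theorem 1 gives the last column, and Theorem 3 gives the transitions with $r\ge1$. It remains to treat $r<1$ and to prove (11). Put $\gamma=1-r$.

*No other transitions occur below $1$.* Letter steps are integers, and only $0$ and $\pm1$ can fit in $[-r,r]$. Consider the graph on this interval with edges of lengths $r$ and $1$. A vertex $z>0$ can be adjacent only to $z-r$ and $z-1$, and symmetrically for $z<0$. The neighbors of $0$ are $\pm r$. So the component of $0$ is a path or a cycle.

On a path, a closed walk crosses each edge equally often in both directions, so its net number of wall steps is zero. By Proposition 1 and Lemma 2, a transition therefore requires a cycle. Following the component from $0$ gives
$$
0,\quad r,\quad -\gamma,\quad r-\gamma,\quad -2\gamma,\quad r-2\gamma,\quad\dots \tag{12}
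$$
This returns to $0$ only if $r=(n-1)\gamma$ for some $n\ge2$, that is, only if $r=1-1/n$.

*Every $r=1-1/n$ is a transition.* Here $\gamma=1/n$, and (12) is a closed walk $0,r,\dots,-r,0$. It has $n$ wall steps $+r$ and $n-1$ letter steps $-1$. Its intermediate positions satisfy $|z|\ge\gamma$, so $r+|z|\ge1\ge\delta$, which is (8).

The step $-1$ is admissible. For odd $L$, use the rewards $\frac{L-1}2,\frac{L+1}2$ on $a,b$. For even $L$, use $\frac L2-1,\frac L2$ on $a,b$ and $1$ on a third state. Proposition 3 applies.

*Size of the jumps.* At $r=m/p$, rewards are integers, so $\Delta_\omega$ is a multiple of $p$. Also $\Delta_\omega\le|\omega|+1$. Hence only blocks with $|\omega|\ge p-1$ contribute to $j$, and (3) gives the upper bound.

The walk in Theorem 3 has $O(m)=O(p)$ steps, so Proposition 3 produces a word $\eta$ of length $O(p)$. The proof of Proposition 1 then gives $j\ge\kappa^{|\eta|+4R}$, which is the lower bound. ∎

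Two of the new transitions can be checked by hand, with $L=1$ and both ends pinned to state $1$. At $r=2/3$, the data $23$ have the optimal sequences $11$ and $23$. At $r=4/3$, the data $2233$ have the optimal sequences $1111$ and $2233$. In both cases zero walls tie with three, which cannot happen for a binary source.

## 7 Conclusion

We have reduced the transitions of MAP estimation to closed walks in an interval whose length is twice the cost of a wall. For a binary source, walls enter only at the ends of a competing stretch. The transitions are then isolated when the fields are commensurate, as in [2,3], and become dense otherwise. With a third state, the wall cost itself becomes a step of the walk. A single channel then suffices to produce a transition at every rational $J/h\ge1$, and the parity of $L$ no longer affects the transition points. By (11), the jumps shrink exponentially with the denominator, so a numerical study would resolve only those with small denominators.

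The arguments of Section 4 need only stationary ergodic data in which every letter has conditional probability bounded away from zero. The same transition sets therefore hold for the random-field Potts chain with independent, uniformly distributed field directions.

Three points remain open. For $K\ge3$ and unequal channels, we have not determined $\mathcal T$ below $r=\alpha_{\max}$. For $K=2$ and $L\ge3$, we give no general test for the single point $2r=W_\infty$ beyond Proposition 2. Finally, we have shown that $P_{\rm err}$ is continuous off $\mathcal T$, but not that it jumps at every point of $\mathcal T$.

## Appendix: Walks in an Interval

**Lemma 3** (subtractive reduction, cf. [13,14]). *Let $D$ be a nonempty finite set of positive numbers, $d=\min D$, and $D'=\{d\}\cup\{e-d:e\in D,\ e>d\}$. A number $W>0$ is $D$-reachable if and only if $W\ge d$ and $W-d$ is $D'$-reachable.*

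*Proof.* If $W<d$, no step fits. Let $W\ge d$.

A step from $z$ to $z+e-d$ inside $[0,W-d]$ can be replaced by the two steps $z\to z+e\to z+e-d$ inside $[0,W]$, and likewise in reverse. So a $D'$-walk from $0$ to $W-d$ gives a $D$-walk between these points. A final step $+d$ reaches $W$.

Conversely, put $f(z)=z$ for $z\le W-d$, and $f(z)=z-d$ otherwise. Suppose that $z$ and $z+e$ lie in $[0,W]$, with $e\in D$. Then $f(z)=z$, and $z+e-d$ lies in $[0,W-d]$. The latter point equals $z$ or is one $D'$-step from it. It also equals $f(z+e)$ or is one step $d$ from it. So $f(z)$ and $f(z+e)$ are joined by a $D'$-walk in $[0,W-d]$. Apply this along a walk from $0$ to $W$, noting that $f(0)=0$ and $f(W)=W-d$. ∎

**Lemma 4** (cf. [12]). *Let $0<b\le W$, and let $E$ be a finite set of non-negative numbers with $b+e\le W$ for all $e\in E$. If $W$ lies in the group generated by $b$ and $E$, then $0$ and $W$ are joined in $[0,W]$ by steps $\pm b$ and $\pm e$, $e\in E$.*

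*Proof.* The steps $\pm b$ connect all points of $[0,W]$ that are congruent modulo $b$. Each class has a representative $z\in[0,b)$, and $z+e\in[0,W]$ for every $e\in E$. So every class is connected to its translates by $\pm e$. By assumption, finitely many such translations lead from the class of $0$ to the class of $W$. ∎
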